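# Existence and classification of solitary waves of the fifth order Hirota–Satsuma equation coupled with KdV

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the fifth order Hirota–Satsuma system of Forozani and Sohrabi. At every sufficiently large speed we prove that it has infinitely many coupled solitary waves vanishing at infinity. On suitable constant backgrounds we obtain coupled solitary waves at every speed $c>1/128$, which is the whole non-resonant range. We also show that, up to symmetry, exactly one coupled solitary wave is meromorphic, and we give it in closed form. This settles what the tanh method can produce and corrects the formulas proposed earlier.

## 1. Introduction

Waves that travel without change of form have been studied since Russell's observation of 1834. Their modern theory began with the work of Zabusky and Kruskal on the KdV equation [1]. Hirota and Satsuma extended that equation to two interacting long waves [2], and Kawahara found that fifth order dispersion produces pulses with oscillating tails [3]. Forozani and Sohrabi [4] combined both effects in the system

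$$
\begin{cases}u_t=u_{xxxxx}+\frac14u_{xxx}+3uu_x-6vv_x,\\[2pt] v_t=v_{xxxxx}-\frac12v_{xxx}-3uv_x.\end{cases}\tag{1}
$$

With $z=x-ct$, $u=p(z)/3$ and $v=q(z)/3$, it becomes

$$
\left(p''''+\tfrac14p''+cp+\tfrac12p^2-q^2\right)'=0,\qquad \left(q''''-\tfrac12q''+cq\right)'=pq'.\tag{2}
$$

We call a real smooth solution of (2) a *coupled solitary wave* if it has finite limits at $z=\pm\infty$ (its background) and $q$ is not constant. For constant $q$ the system is just the Kawahara equation.

Three waves, polynomial in $\tanh z$, were proposed in [4] at three isolated speeds. We know of no other existence result for coupled waves of (1). The methods we draw on were developed for other equations:

1. The tanh method [5].
2. Eremenko's classification of meromorphic solutions [6], with a first integral used to fix a free Laurent coefficient [7]. Demina and Kudryashov treated the Kawahara equation [8].
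3. Rearrangement in Fourier space, due to Lenzmann and Sok [9].
4. The construction of multi-pulses near a saddle-focus, following Devaney [10] and Lin [11]. For the Kawahara equation see Buffoni, Champneys and Toland [12].
5. Long wave continuation, as in Friesecke and Pego [13].

Section 2 finds all meromorphic coupled solitary waves. Sections 3 and 4 prove the main result, the existence of infinitely many localized waves at every large speed. The key step there is to invert a non-self-adjoint operator created by the coupling. Section 5 treats all speeds $c>1/128$.

## 2. Tanh method

Let $(p,q)$ be a coupled solitary wave that extends meromorphically to $\mathbb C$. This covers every rational expression in exponential, hyperbolic or elliptic functions of $z$. We first show that the tanh form is forced. By (2),

$$
p''''+\tfrac14p''+cp+\tfrac12p^2-q^2=K,\qquad p=c+\frac{q^{(5)}-\frac12q'''}{q'},\tag{3}
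$$

with $K$ constant. Differentiation also shows that

$$
I=E_{1/4}[p]+\tfrac13p^3-2E_{-1/2}[q]
$$

is constant, where $E_\beta[y]=yy''''-y'y'''+\frac12y''^2+\beta(yy''-\frac12y'^2)+\frac c2y^2$.

**Poles.** Every pole of $q$ is a pole of $p$. Let $p$ have a pole at $z_0$, put $\zeta=z-z_0$, and let $q'\sim C\zeta^m$. Then

$$
p=f(m)\zeta^{-4}+O(\zeta^{-3}),\qquad f(m)=m(m-1)(m-2)(m-3)\ge0 .
$$

The terms containing $p$ in the first equation of (3) cannot cancel. Indeed, $p''''$ dominates if the pole has order below four, and otherwise the coefficient of $\zeta^{-8}$ is $840f+f^2/2>0$. Hence $q$ has a pole, so $f(m)>0$ and $q^2\sim(840f+f^2/2)\zeta^{-8}$. This gives $m=-5$ and

$$
p=\sum_{n\ge-4}p_n\zeta^n,\qquad \pm q=\sum_{n\ge-4}q_n\zeta^n,\qquad p_{-4}=q_{-4}=1680 .
$$

For $n\ge-3$, the equations express

$$
(f(n)+1680)p_n-3360q_n\quad\text{and}\quad 6720p_n+\big((n-4)f(n)-1680n\big)q_n
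$$

through $c$, $K$ and earlier coefficients. The determinant is

$$
\big(f(n)-1680\big)\big((n-4)f(n)+1680(n-8)\big).
$$

The second factor is negative for $n\le6$ and positive for $n\ge7$. The first vanishes only at $n=8$, where the kernel is $p_8=q_8$. Adding $\sigma$ to $p_8$ and $q_8$ changes the constant term of $I$ by $1680(5944+1680-2\cdot5944)\sigma$. So $I$ fixes this last freedom, and **the series of $p$ and $\pm q$ are the same at all poles**. They are even in $\zeta$, because reflection preserves (3) and $I$.

**Growth.** Any two poles now differ by a period of $p$. By (3), $p$ is not constant, so its periods form a discrete group. This group is invariant under conjugation and has no nonzero real element, since $p$ has a limit at $+\infty$. It therefore lies in $i\mathbb R$, and $N(r,p)=O(r)$ in Nevanlinna's notation.

We use the lemma on the logarithmic derivative: $m(r,g^{(j)}/g)=O(\log r+\log^+T(r,g))$ outside a set of $r$ of finite measure (see [6, Appendix]). Outside such a set, (3) gives

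$$
T(r,q)=O(T(r,p)),\qquad m(r,p)=O(\log r+\log^+T(r,p)).
$$

Thus $T(r,p)=O(r)$ and $m(r,p)=O(\log r)$. An entire function with the latter bound is a polynomial. As $p$ is nonconstant and bounded on $\mathbb R$, it must have poles.

The poles are non-real and occur in conjugate pairs. Hence the period group is $(i\pi/k)\mathbb Z$ for some $k>0$, and after a real translation the poles are those of

$$
S=\operatorname{sech}^2kz=1-\tanh^2kz .
$$

Since $q$ is real, its leading coefficients at $\pm i\pi/2k$ agree, so $q$ also has period $i\pi/k$. Subtracting principal parts and changing the sign of $q$ if necessary, we find

$$
p=p_\infty+1680k^4(S^2+AS),\qquad q=q_\infty+1680k^4(S^2+BS),\tag{4}
$$

with entire periodic remainders $p_\infty,q_\infty$. The first is constant by the bound on $m(r,p)$. The second is then bounded by (3), so it is constant too.

**Coefficients.** Put

$$
\alpha=\frac1{4k^2},\qquad \gamma_1=\frac{c+p_\infty}{k^4},\qquad \gamma_2=\frac{c-p_\infty}{k^4},\qquad \theta=\frac{q_\infty}{k^4}.
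$$

Using $(S^n)''=k^2[4n^2S^n-2n(2n+1)S^{n+1}]$, we see that (4) solves (2) exactly when

$$
90A-168B=52+\alpha,\qquad 56A+22B=2\alpha-52,\tag{5}
$$

$$
256-120B-2\alpha(16-6B)+\gamma_2=840AB,\qquad B(16-8\alpha+\gamma_2)=0,\tag{6}
$$

$$
2\theta=256-120A+\alpha(16-6A)+\gamma_1+840A^2-1680B^2,\qquad A(16+4\alpha+\gamma_1)=2\theta B.\tag{7}
$$

With $\tau=\alpha/1898>0$, equations (5) give $A=(179\tau-2)/3$ and $B=(62\tau-2)/3$.

**Case 1: $B\ne0$.** Equations (6) give $(2-B)(20-2\alpha)=140AB$, that is, $52979\tau^2+1709\tau+5=0$. This has no positive root.

**Case 2: $B=0$.** Then $\tau=1/31$, and (5)–(7) have the unique solution

$$
A=\tfrac{39}{31},\qquad \gamma_1=-\tfrac{8088}{31},\qquad \gamma_2=\tfrac{52800}{31},\qquad \theta=\tfrac{812562}{961}.
$$

We have proved the following.

**Theorem 1.** *Up to translation and $v\mapsto-v$, system (1) has exactly one meromorphic coupled solitary wave:*

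$$
u=\frac{-314588+677040\,S+538160\,S^2}{7592^2},\qquad v=\frac{270854+538160\,S^2}{7592^2},
$$

$$
S=\operatorname{sech}^2\!\left[\sqrt{\tfrac{31}{7592}}\left(x-\tfrac{693036}{7592^2}\,t\right)\right].
$$

In particular, the three pairs in [4], which have $k=1$, do not solve (1). The fifth derivative in formula (14) of [4] has incorrect coefficients, and the resulting leading coefficient of $u$ is $760$, whereas (4) requires $560k^4$. Theorem 1 also shows that no meromorphic ansatz can give a coupled wave that vanishes at infinity.

## 3. Perturbation method

Let $c>0$ and replace $p(z),q(z)$ by $c\,p(c^{1/4}z),\,c\,q(c^{1/4}z)$. With $D=d/dz$ and $\varepsilon=1/(4\sqrt c)$, waves on zero background solve

$$
L_1p=q^2-\tfrac12p^2,\qquad L_2q'=pq',\tag{8}
$$

where $L_1=D^4+\varepsilon D^2+1$ and $L_2=D^4-2\varepsilon D^2+1$. At $\varepsilon=0$ both operators equal $L=D^4+1$. Then $(\phi,\phi)$ and $(-\phi,0)$ solve (8) whenever

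$$
L\phi=\tfrac12\phi^2.\tag{9}
$$

### 3.1. The limiting pulse

Maximize $\int f^3$ in $H^2(\mathbb R)$ subject to $\|f\|^2:=\int(f''^2+f^2)=1$. Since $\int f^3\le\sup|f|$, a translated maximizing sequence has a nonzero weak limit, of squared norm $\nu\in(0,1]$. Both functionals split asymptotically between the limit and the remainder. Hence $1\le\nu^{3/2}+(1-\nu)^{3/2}$, so $\nu=1$ and the maximum is attained.

As in [9], replace $\hat f$ by the symmetric decreasing rearrangement of $|\hat f|$. This does not increase $\|f\|$, and by Riesz's rearrangement inequality it does not decrease $\int f^3$. A multiple of a maximizer is therefore an even solution $\phi$ of (9), with $\hat\phi\ge0$ symmetric decreasing. By the stable manifold theorem, $\phi$ and its derivatives are $O(e^{-|z|/\sqrt2})$.

Put $X=\int\phi''^2$, $Y=\int\phi^2$ and $Z=\int\phi'^2$. Multiplying (9) by $\phi$ and by $z\phi'$ gives $\int\phi^3=2(X+Y)$ and $Y=11X$. Consequently $X+Y=4\min\|f\|^6/(\int f^3)^2$. The trial function $e^{-z^2/2\sigma^2}$ with $\sigma^4=33/4$ yields

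$$
Y\le6\sqrt\pi\,(33/4)^{1/4}(12/11)^2<21.5 .\tag{10}
$$

The Green function of $L$ is $G=\frac12e^{-|z|/\sqrt2}\sin(|z|/\sqrt2+\pi/4)$. It satisfies $\min G=-e^{-\pi}/(2\sqrt2)$ and $\int G^2=3/(8\sqrt2)$. From $\phi=\frac12G*\phi^2$ and (10),

$$
\phi>-\tfrac16 .\tag{11}
$$

A symmetric decreasing $g\ge0$ is a superposition of indicators of centred intervals. The Cauchy–Schwarz inequality therefore gives $(\int\xi^2g)^2\le\frac59\int g\int\xi^4g$.

For $g=\hat\phi^2$ this says $Z^2\le5Y^2/99$. For $g=\hat\phi$, with $M=\phi(0)>0$, it says $\phi''(0)^2\le\frac59M^2(M/2-1)$. The first integral

$$
\phi'\phi'''-\tfrac12\phi''^2+\tfrac12\phi^2-\tfrac16\phi^3=0
$$

gives $\phi''(0)^2=M^2(1-M/3)$. Hence $M\ge28/11$ and $\phi''(0)^2\le3920/3993<1$. Also $|\phi''|\le|\phi''(0)|$, because $\hat\phi\ge0$. We conclude that

$$
Z<5,\qquad \phi(z)\ge\tfrac52-\tfrac12z^2.\tag{12}
$$

Next consider $\mathcal Af=G*(\phi f)$. Its squared Hilbert–Schmidt norm on $L^2$ is $Y\int G^2<6$, and this bounds the sum of the squared moduli of its eigenvalues. Since $\mathcal A\phi=2\phi$ and $\mathcal A\phi'=\phi'$,

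$$
\text{the eigenvalues }2\text{ and }1\text{ are simple, and all others have modulus less than }1.\tag{13}
$$

On $(H^2,\|\cdot\|)$ the operator $\mathcal A$ is compact and self-adjoint, with quadratic form $\int\phi f^2$. Thus $\int\phi f^2\le\|f\|^2$ for odd $f$. For $f=z\phi$ we have $Lf=\frac12\phi f+4\phi'''$, so

$$
\|f\|^2=\tfrac12\int\phi f^2+6Z\le\tfrac12\|f\|^2+6Z .
$$

It follows that

$$
\int z^2\phi'^2=\int f'^2\le\tfrac12\|f\|^2\le6Z .\tag{14}
$$

### 3.2. The coupled linearization

Let $(r,Q)$ be an even, exponentially decaying solution of (8) linearized at $(\phi,\phi)$, with $\varepsilon=0$:

$$
Lr=2\phi Q-\phi r,\qquad LQ'=\phi Q'+\phi'r .
$$

We show that it vanishes. Integrating the second equation and subtracting, we find for $\delta=r-Q$ that

$$
L\delta+\phi\delta=\int_z^\infty\phi'\delta .
$$

Put $\omega=1+\phi$, which is positive by (11), and $\Delta=\int_0^z\delta$. Multiplication by $\delta$ gives

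$$
\int_0^\infty(\delta''^2+\omega\delta^2-\phi'\delta\Delta)=0.
$$

The substitution $\Delta=\omega^{1/2}h$ turns this into

$$
\int_0^\infty(\delta''^2+\omega^2h'^2)=\frac14\int_0^\infty\phi'^2h^2 .\tag{15}
$$

Since $h(0)=0$, we have $h(z)^2\le\rho(z)\int_0^\infty\omega^2h'^2$, where $\rho(z)=\int_0^z\omega^{-2}$. By (11) and (12), $\omega\ge3$ on $[0,1]$, $\omega\ge\frac32$ on $[1,2]$, and $\omega\ge\frac56$ beyond. On these intervals $\rho$ is at most

$$
\frac z9,\qquad \frac{4z}9-\frac13,\qquad \frac59+\frac{36}{25}(z-2),
$$

respectively. Each expression is at most $z^2/4+1/81$. By (12) and (14),

$$
\frac14\int_0^\infty\phi'^2\rho\le\frac Z8\left(\frac32+\frac1{81}\right)<1 .
$$

So (15) forces $h=0$, and hence $\delta=0$. Then $r=\mathcal Ar$ with $r$ even, and (13) gives $r=Q=0$.

### 3.3. Two basic waves

Let $\mathcal X$ be the space of continuous pairs $(p,w)$, with $p$ even and $w$ odd, normed by $\sup e^{|z|/2}(|p|+|w|)$. Set $q=-\int_z^\infty w$, and let $G_j$ be the Green function of $L_j$. Then (8) reads

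$$
p-G_1*(q^2-\tfrac12p^2)=0,\qquad w-G_2*(pw)=0 .\tag{16}
$$

For small $\varepsilon$ the left side is a quadratic map on $\mathcal X$ depending continuously on $\varepsilon$. By the Arzelà–Ascoli theorem, its derivative is the identity plus a compact operator. At $\varepsilon=0$ the derivative is injective at $(\phi,\phi')$ by Section 3.2, and at $(-\phi,0)$ by (13). It is therefore invertible at both points.

For all small $\varepsilon$, the implicit function theorem gives a **coupled wave** $(p_0,q_0)$ near $(\phi,\phi)$. We write $w_0=q_0'$. Applied with $w=0$, it also gives a **scalar wave** $(\psi,0)$ near $(-\phi,0)$.

Let $\lambda=-a+ib$, with $a=\frac12\sqrt{2-\varepsilon}$ and $b=\frac12\sqrt{2+\varepsilon}$. This is a simple characteristic root of $L_1$. The decay rate of $G_2$ is $a_2=\frac12\sqrt{2+2\varepsilon}>a$. For small $\varepsilon>0$ the two waves have the following properties.

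**(a)** The linearization of (16) at $(p_0,w_0)$ has no nonzero solution whose first component is even and bounded and whose second is odd and integrable. Indeed, the equations place any such solution in $\mathcal X$.

**(b)** The bounded solutions of $r=-G_1*(\psi r)$ are the multiples of $\psi'$, and $s=G_2*(\psi s)$ has no nonzero bounded solution. Such solutions lie in $L^2$. At $\varepsilon=0$ the kernels have dimensions one and zero by (13), and these dimensions cannot increase under a small perturbation.

**(c)** We have $w_0=O(e^{-a_2|z|})$. As $z\to+\infty$, together with three derivatives,

$$
p_0=\operatorname{Re}(C_0e^{\lambda z})+O(e^{-z}),\qquad \psi=\operatorname{Re}(C_1e^{\lambda z})+O(e^{-z}),\qquad C_0C_1\ne0 .
$$

To prove (c), note that each nonlinear term $g$ in (16) is $O(e^{-|z|})$, and that $G_1=\operatorname{Re}(\kappa e^{\lambda|z|})$ for a constant $\kappa$. This gives the estimates, with coefficients $\kappa\int e^{-\lambda z}g$ that are continuous in $\varepsilon$. If a coefficient vanished at $\varepsilon=0$, then

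$$
|\phi(z)|\le C\int_z^\infty e^{a(y-z)}\phi(y)^2\,dy .
$$

The finite decreasing function $\mu(z)=\sup_{y\ge z}e^y|\phi(y)|$ would satisfy $\mu\le Ce^{-z}\mu^2$. Then $\phi$ would vanish for large $z$, hence identically, which is false.

## 4. Gluing method

Fix a small $\varepsilon>0$ and an integer $N\ge1$. We place $N$ scalar waves on each side of the coupled wave. For large $d$, choose gaps $d_1,\dots,d_N\in[d,d+2\pi/b]$, and put $z_0=0$, $z_j=d_1+\dots+d_j$ and

$$
\Psi=\sum_{j=1}^N\big[\psi(z-z_j)+\psi(z+z_j)\big],\qquad \bar p=p_0+\Psi .
$$

Take $\chi\in C_c^\infty$ with $\int\chi\psi'=1$, and let $\chi_j=\chi(z-z_j)+\chi(-z-z_j)$. We first solve

$$
L_1p=q^2-\tfrac12p^2+\sum_j\ell_j\chi_j,\qquad L_2w=pw,\tag{17}
$$

and then choose the gaps so that the numbers $\ell_j$ vanish. All estimates are uniform in the gaps.

**Step 1: the modified system.** Write $p=\bar p+r$, $w=w_0+s$ and $Q=-\int_z^\infty s$. Here $r$ is even, bounded and continuous, and $s$ is odd and integrable. We use the norm $\|r\|_\infty+\|s\|_1+|\ell|$, and note that $|Q|\le\|s\|_1$. With $N$ phase conditions added, (17) becomes

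$$
\begin{aligned}
r-G_1*\big(2q_0Q-\bar pr+\textstyle\sum_j\ell_j\chi_j\big)&=G_1*(Q^2-\tfrac12r^2-R),\\
s-G_2*(\bar ps+w_0r)&=G_2*(rs+\Psi w_0),\\
\textstyle\int\chi(z-z_j)\,r\,dz&=0\qquad(1\le j\le N),
\end{aligned}\tag{18}
$$

where $R$ is the sum of the products of distinct pulses in $\bar p$. By (c), $\|R\|_\infty+\|\Psi w_0\|_1=O(e^{-ad})$.

The left side defines a uniformly bounded operator $\mathcal M$, equal to the identity plus a compact operator. We claim that $\mathcal M^{-1}$ exists and is uniformly bounded for large $d$.

Otherwise there are unit vectors with $\mathcal M(r,s,\ell)\to0$ along a sequence $d\to\infty$. Replace $r$ and $s$ by the corresponding convolutions on the left of (18). This changes them by $o(1)$ and makes $r,s,r',s'$ uniformly bounded. Along a subsequence, $\ell$ converges and each translate $(r,s)(\cdot+z_j)$, $0\le j\le N$, converges locally uniformly. For $j\ge1$ the limits satisfy

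$$
r_j=G_1*(-\psi r_j+\ell_j\chi),\qquad s_j=G_2*(\psi s_j),\qquad \int\chi r_j=0 .
$$

Testing $(L_1+\psi)r_j=\ell_j\chi$ with $\psi'$ gives $\ell_j=0$. Then (b) gives $r_j=s_j=0$, so $\|\Psi r\|_\infty+\|\Psi s\|_1\to0$.

By dominated convergence, the second component of $\mathcal M$ now shows that $s$ converges in $L^1$. Hence $Q$ converges uniformly, and by the first component so does $r$. The limit has norm one and contradicts (a). This proves the claim.

The contraction principle now gives a solution of (18) of norm $O(e^{-ad})$, continuous in the gaps. By the first equation, $r',r'',r'''$ are also $O(e^{-ad})$. That equation further gives $\limsup|r|\le C(\limsup|r|)^2$ at infinity. Since $r$ is small, $p$ tends to zero, and so do its first three derivatives.

**Step 2: the choice of gaps.** The function

$$
H=p'p'''-\tfrac12p''^2+\tfrac\varepsilon2p'^2+\tfrac12p^2+\tfrac16p^3
$$

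satisfies $H'=p'(q^2+\sum_j\ell_j\chi_j)$ and $H(\infty)=0$. Let $m_j=(z_{j-1}+z_j)/2$. Since $a_2>a$, we have $\int_{m_j}^\infty|w|=o(e^{-ad/2})$. Therefore

$$
\int_{m_j}^\infty p'q^2=-(pq^2)(m_j)-2\int_{m_j}^\infty pqw=o(e^{-ad}),
$$

and

$$
\Lambda_j:=\sum_{i\ge j}\ell_i\int\chi(z-z_i)\,p'\,dz=-H(m_j)+o(e^{-ad}).\tag{19}
$$

At $m_j$, the function $p$ and its first three derivatives agree up to $o(e^{-ad/2})$ with those of

$$
y=\operatorname{Re}\big(C_*e^{\lambda(z-z_{j-1})}+C_1e^{\lambda(z_j-z)}\big),
$$

where $C_*=C_0$ for $j=1$ and $C_*=C_1$ otherwise. The cubic term of $H$ is negligible there. The quadratic part is constant on solutions of $L_1y=0$, so only products with opposite exponents contribute. Its value on $e^{\lambda z}+e^{-\lambda z}$ is $1-3\lambda^4-\varepsilon\lambda^2=-2\lambda^2(2\lambda^2+\varepsilon)\ne0$. Hence

$$
\Lambda_j=\operatorname{Re}\big(\lambda^2(2\lambda^2+\varepsilon)C_*C_1e^{\lambda d_j}\big)+o(e^{-ad})
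=\kappa_je^{-ad_j}\cos(bd_j+\vartheta_j)+o(e^{-ad}),
$$

with constants $\vartheta_j$ and $\kappa_j>0$, by (c).

Restrict each $d_j$ to a subinterval at whose ends the cosine equals $1$ and $-1$. On the resulting box, $\Lambda_j$ has opposite signs on the two faces normal to the $j$th axis. By the Poincaré–Miranda theorem, all $\Lambda_j$ vanish at some point of the box. The integrals in (19) tend to $1$, so all $\ell_j$ vanish there, and we have a solution of (8).

This solution is coupled because $q$ is uniformly close to $q_0$. The linear equations $(L_2-p)w=0$ and $(L_1+\frac12p)p=q^2$ have hyperbolic limits at infinity. Thus $w$, then $q$, and then $p$ decay exponentially. Letting $d\to\infty$ gives infinitely many different solutions. Being even and decaying, they are not translates of each other. We have proved our main result.

**Theorem 2.** *There is $c_0>0$ such that, for every $c\ge c_0$, system (1) has the even coupled solitary wave*

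$$
(u,v)=\tfrac c3\,(p_0,q_0)\big(c^{1/4}(x-ct)\big),
$$

*where $p_0,q_0\to\phi$ uniformly as $c\to\infty$. Moreover, for every $c\ge c_0$ and every $N\ge1$, there are infinitely many geometrically distinct even coupled solitary waves of speed $c$ in which $u$ consists of $2N+1$ separated pulses. In all these waves $u$ and $v$ tend to zero exponentially.*

## 5. Long wave method

We return to the unscaled system (2). Its linearization at a background $(p_\infty,q_\infty)$ has the dispersion factors

$$
\xi^4-\tfrac14\xi^2+c+p_\infty,\qquad \xi^4+\tfrac12\xi^2+c-p_\infty .
$$

Call the background *non-resonant* if neither has a real zero. This means $c+p_\infty>1/64$ and $c-p_\infty>0$. Such backgrounds exist exactly when $c>1/128$.

Fix such a $c$. For small $\eta>0$ and real $\theta$, put $c_1=2c-\eta^2>1/64$ and

$$
p=c-\eta^2+\eta^2P(\eta z),\qquad q=\eta\sqrt{c_1}\,\big(\theta+Q(\eta z)\big).
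$$

Let $(P,W)\in\mathcal X$ and $Q=-\int_z^\infty W$. Then (2) becomes

$$
P=K_\eta*\Big(Q^2+2\theta Q-\frac{\eta^2P^2}{2c_1}\Big),\qquad W=J_\eta*(PW),\tag{20}
$$

where

$$
\hat K_\eta=\frac{c_1}{\eta^4\xi^4-\frac14\eta^2\xi^2+c_1},\qquad \hat J_\eta=\frac1{\eta^2\xi^4+\frac12\xi^2+1}.
$$

Here $K_\eta=\eta^{-1}K(\cdot/\eta)$, where $K$ has integral one and decays exponentially, uniformly for small $\eta$. In the weighted supremum norm, convolution with $K_\eta$ is therefore uniformly bounded, and $K_\eta*f-f$ is bounded by $C\eta$ times the norm of $f'$. This applies to $f=Q^2+2\theta Q$, whose derivative is controlled by $W$.

Also $1/\hat J_\eta=(1+\sigma_1\xi^2)(1+\sigma_2\xi^2)$, with positive $\sigma_1\to\frac12$ and $\sigma_2\to0$. Thus $J_\eta\to J_0$ in $L^1(e^{|z|/2}dz)$. It follows that (20) and its derivative in $\mathcal X$ extend continuously to $\eta=0$, where $K_0*f=f$.

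At $\eta=\theta=0$ the equations are $P=Q^2$ and $-\frac12Q''+Q=\frac13Q^3$. They are solved by $Q_0=\sqrt6\operatorname{sech}(\sqrt2z)$. The derivative there is the identity plus a compact operator. An element of its kernel has the form $(2Q_0y,\,y')$, where $y$ is even, decays, and solves

$$
-\tfrac12y''+y=Q_0^2y .
$$

Its Wronskian with the odd solution $Q_0'$ vanishes, so $y=0$. The implicit function theorem now solves (20) for all small $\eta>0$ and $|\theta|$, with $Q$ near $Q_0$. The backgrounds $(c-\eta^2,\ \eta\sqrt{c_1}\,\theta)$ fill an open set, which proves the last result.

**Theorem 3.** *For every $c>1/128$ there is a nonempty open set of constant backgrounds, each carrying an even, exponentially localized coupled solitary wave of (1) with speed $c$.*

## 6. Conclusions

System (1) has coupled solitary waves at every speed that admits a non-resonant background. At every large speed it has infinitely many that vanish at infinity. Only the wave of Theorem 1 is meromorphic, so the tanh method and its meromorphic variants can find no other.

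The threshold $c_0$ has not been computed, and we do not exclude resonant waves with $c\le1/128$. The stability and collisions of these waves remain to be studied.
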